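# Sharp bounds for the error of the quasiequilibrium approximation in thermally stimulated luminescence and conductivity

Claude

*Autonomous unpublished manuscript*

Thermally stimulated luminescence (TSL) and conductivity (TSC) are studied analytically in the insulator model with one active trap, one inactive deep trap and one recombination center. For all values of the kinetic parameters and any non-decreasing temperature program it is proved that: (1) the largest error of the light sum calculated with the quasiequilibrium (QE) approximation lies between $n_{cm}/4$ and $n_{cm}$, where $n_{cm}$ is the maximum density of free electrons, and neither constant can be improved; (2) when the TSC has one peak, the integral error of the QE TSL curve lies between 1/4 and 3/2 of the mean QE parameter $|q_I|$; and (3) a small mean quasi-stationary (QS) parameter $|q^*|$ does not make the QE curve accurate, but another first-order equation gives the TSL curve with an error of at most twice this mean. Explicit bounds in terms of the heating rate are derived. An upper bound is also obtained for models with any number of traps and centers.

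## 1. Introduction

The kinetic equations of TSL and TSC have no known general closed solution. They are usually simplified by the QE approximation, in which both the density of free electrons and its rate of change are neglected in the balance of charge [1]. Most of the formulas used for fitting glow curves rest on it (e.g. [2,3]).

The approximation has mainly been tested by solving the equations numerically. Kelly and colleagues [4] found that it fails at low trap densities, while Shenker and Chen [5] found it adequate over most of the peak in their examples. Lewandowski and colleagues [6,7] introduced functions measuring the departure from QE, solved the first-order case without the approximation, and argued that QE excludes strong retrapping. The calculations of Opanowicz and Przybyszewski [8] and of Sunta and colleagues [9] did not support this exclusion. Opanowicz [10] then defined the QS parameter $q^*$. From five sets of kinetic parameters he concluded that with retrapping the QS state survives to higher heating rates than the QE state, and that the TSL curves in the two states are similar. Chen and Pagonis [11] later examined the two QE assumptions and the broad high-temperature tail that accompanies their failure. The most recent QE reductions are still validated by numerical examples [12].

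Rigorous error estimates exist for the related steady-state approximation of enzyme kinetics (Eilertsen and colleagues [13]), but they concern a different system with constant rate coefficients. We know of no error bound for the TSL equations that holds for all parameters, and of no proof that any of the proposed QE conditions is necessary.

In the present work we bound the QE error from both sides and obtain a necessary and sufficient condition for the approximation (Section 3). We then find the equation that is justified in the QS state (Section 4) and express the bounds through the heating rate (Section 5). This corrects the second conclusion of [10] and shows in what sense the first is true. Section 6 treats models with many levels. No numerical solutions were calculated for this work.

## 2. Kinetic equations and measures of the error

We use the model of [10]. Let $n_c$ be the density of free electrons, $n_t$ the density of electrons in the active traps (of density $N_t$), and $M\ge0$ the density of electrons in the deep traps. The density of holes in the centers is

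$$p_r=M+S,\qquad S=n_t+n_c . \tag{1}$$

The recombination coefficient $\alpha>0$ and the trapping coefficient $\beta\ge0$ are constants. We write

$$a(u)=\alpha(M+u),\qquad b(u)=\beta(N_t-u),\qquad w=s\exp(-E/kT),$$

where $E$ is the trap depth and $s$ the frequency factor. A dot denotes $d/dt$. The kinetic equations and the TSL intensity $I_e$ are

$$\dot n_t=-wn_t+b(n_t)n_c, \tag{2}$$

$$\dot n_c=wn_t-[a(S)+b(n_t)]n_c, \tag{3}$$

$$I_e=-\dot S=a(S)n_c . \tag{4}$$

At $t=0$ we have $n_c=0$ and $n_t=n_0$, with $0<n_0\le N_t$. Up to Section 5 we assume only that $w(t)$ is positive, continuously differentiable and non-decreasing. This includes linear heating and isothermal decay. The recombination probability, the QE parameter and the QS parameter are [6,10]

$$\gamma=\frac{a(S)}{a(S)+b(n_t)},\qquad q_I=\frac{\dot n_c}{I_e},\qquad q^*=\gamma q_I . \tag{5}$$

For $t>0$ the densities $n_c$ and $n_t$ are positive, so $S$ decreases. The quantity $Y=-\dot n_t$ is positive at $t=0$ and satisfies

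$$\dot Y=\dot wn_t+b(n_t)I_e-[w+\beta n_c+b(n_t)]Y . \tag{6}$$

Hence $Y>0$, and $n_t$ also decreases. It follows that $\gamma$ is non-increasing, and we denote its initial value by $\gamma_0$.

Moreover $S\to0$ as $t\to\infty$. Otherwise (4) would give $\int n_c\,dt<\infty$, and then (2) would give $\int n_t\,dt<\infty$, which contradicts a positive limit of $S$. Thus $S(t)$ is the light sum not yet emitted. Integrals over time without limits run from $0$ to $\infty$.

Let $f_\pm=\max(\pm f,0)$. The maximum $n_{cm}$ of $n_c$ is reached at a time $t_1$. The total rise of the TSC curve is $V=\int(\dot n_c)_+dt$. Since $\dot n_c\le-\dot n_t$, we have $n_{cm}\le V\le n_0$, and $V=n_{cm}$ when the TSC has one peak. The means over the glow curve, $\langle f\rangle=n_0^{-1}\int fI_e\,dt$, satisfy

$$\langle|q_I|\rangle=\frac{2V}{n_0},\qquad \langle|q^*|\rangle=\frac1{n_0}\int\gamma|\dot n_c|\,dt\le\frac{2\gamma_0V}{n_0}. \tag{7}$$

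The QE approximation replaces (2)–(4) by

$$I_q=-\dot S_q=w\,\phi(S_q),\qquad \phi(u)=\frac{u\,a(u)}{a(u)+b(u)},\qquad S_q(0)=n_0 . \tag{8}$$

The function $\phi$ is increasing. The solution tends to zero and is given by

$$F(S_q)=\Theta,\qquad F(u)=\int_u^{n_0}\frac{du'}{\phi(u')},\qquad \Theta=\int_0^tw\,dt' . \tag{9}$$

We measure its error by

$$D=S-S_q,\qquad D_m=\max_t|D|,\qquad \delta_q=\frac1{n_0}\int|I_e-I_q|\,dt . \tag{10}$$

Here $D$ is the error of the light sum emitted up to time $t$. The quantity $\delta_q$ is the figure of merit [14] commonly used to compare glow curves.

One elementary fact will be used twice. If $\dot z=r-Kz$ with $K(t)\ge0$ and $z(0)=0$, then $d(z_\pm)/dt\le r_\pm-Kz_\pm$ almost everywhere. Therefore

$$\int Kz_\pm\,dt\le\int r_\pm\,dt . \tag{11}$$

## 3. Error of the QE approximation

In this section we prove that $D\ge0$ at all times and that

$$\boxed{\ \tfrac14\,n_{cm}\le D_m\le n_{cm}\ } \tag{12}$$

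$$\tfrac12\,n_{cm}\le n_0\delta_q\le2V+n_{cm}. \tag{13}$$

No parameter is assumed to be small. For a TSC curve with one peak, (7) and (13) give

$$\tfrac14\langle|q_I|\rangle\le\delta_q\le\tfrac32\langle|q_I|\rangle . \tag{14}$$

### *3.1. An exact identity*

Equations (2) and (4) give

$$w=-\frac{\dot n_t}{n_t}+\frac{n_cb(n_t)}{n_t},\qquad \frac{dF(S)}{dt}=-\frac{\dot S}{S}+\frac{n_cb(S)}{S}.$$

We subtract these, use $b(n_t)/n_t-b(S)/S=\beta N_tn_c/(n_tS)$, and integrate. With (9) the result is

$$\int_{S_q}^{S}\frac{du}{\phi(u)}=\ln\frac S{n_t}+\beta N_t\int_0^t\frac{n_c^2}{n_tS}\,dt' . \tag{15}$$

The right side is non-negative, so $D\ge0$. Thus the QE solution always emits its light too early. Subtracting $\ln(S/S_q)$ from both sides we obtain

$$\int_{S_q}^{S}\frac{b(u)}{u\,a(u)}\,du=\ln\frac{S_q}{n_t}+\beta N_t\int_0^t\frac{n_c^2}{n_tS}\,dt' . \tag{16}$$

For $\beta=0$ this gives $S_q=n_t$ and $D=n_c$. Then (12) holds, with equality on the right. In the next two subsections we take $\beta>0$.

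### *3.2. Upper bound for the light sum*

Let first $n_0<N_t$, and let $\sigma(u)=a(u)/b(u)$, which is an increasing function. From (2), (4) and (8),

$$I_e\ge a(n_t)n_c=\sigma(n_t)(\dot n_t+wn_t),\qquad I_q=\sigma(S_q)(\dot S_q+wS_q).$$

Since $\dot D=I_q-I_e$, we have

$$\frac d{dt}\left[D+\int_{S_q}^{n_t}\sigma(u)\,du\right]\le-w\,[\,n_t\sigma(n_t)-S_q\sigma(S_q)\,]. \tag{17}$$

If $n_t\le S_q$ at time $t$, then $D(t)\le n_c(t)$. Otherwise let $t'<t$ be the last time at which $n_t=S_q$. The right side of (17) is negative between $t'$ and $t$, so $D(t)\le D(t')=n_c(t')$. In both cases

$$D(t)\le\max_{t'\le t}n_c(t'). \tag{18}$$

The case $n_0=N_t$ follows from the continuous dependence of both solutions on $n_0$. This proves the right side of (12).

At $t_1$, inequality (18) gives $n_t\le S_q$. Also $\dot n_c(t_1)=0$, $a(S)\ge a(n_t)$, and $u/[a(u)+b(u)]$ is non-decreasing. Hence

$$n_{cm}\le\frac{wS_q}{a(S_q)+b(S_q)}\bigg|_{t=t_1}. \tag{19}$$

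The right side is the free electron density given by the QE approximation. The maximum of the QE TSC curve is therefore itself an upper bound for $D_m$.

### *3.3. Lower bound for the light sum*

Let $R=n_c(N_t-n_t)/n_t$ and $R_1=R(t_1)$. Equation (3) can be written as

$$\frac{\dot n_c}{n_c}=(N_t-n_t)\left(\frac wR-\beta\right)-a(S). \tag{20}$$

The right side vanishes at $t_1$, so $w(t_1)/R_1>\beta$. After $t_1$, the quantities $w$ and $N_t-n_t$ do not decrease and $a(S)$ does not increase. Therefore $R\le R_1$ implies $\dot n_c\ge0$, and hence $\dot R>0$. It follows that $R\ge R_1$ for all $t\ge t_1$.

We define increasing functions $\nu(u)$ and $\chi(u)$ by

$$\nu+\chi=u,\qquad \chi=\frac{R_1\nu}{N_t-\nu},\qquad 0<\nu<N_t .$$

At $u=S_1=S(t_1)$ we have $\chi=n_{cm}$. For $t\ge t_1$ the inequality $R\ge R_1$ gives

$$n_t\le\nu(S),\qquad \frac{n_c}{n_t}\ge\frac{R_1}{N_t-\nu(S)} .$$

Let $S_2$ be defined by $\chi(S_2)=\chi_2=n_{cm}/2$. Put $\nu_2=\nu(S_2)$, and consider the time $t_2>t_1$ at which $S=S_2$. If $D(t_2)\ge\chi_2$ there is nothing to prove. Otherwise $S_q>\nu_2\ge n_t$ at $t_2$, and the logarithm in (16) is positive. We omit it, keep only $t'\ge t_1$ in the last integral, and put $n_c\,dt'=-dS/a(S)$. This gives

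$$\int_{S_q}^{S_2}\frac{N_t-u}{u\,a(u)}\,du\ge R_1\int_{S_2}^{S_1}\frac{N_t}{N_t-\nu}\,\frac{du}{u\,a(u)} .$$

The ratio $a(u)/u$ is non-increasing. Replacing $a(u)$ by $u\,a(S_2)/S_2$ can thus only increase the left side and decrease the right side, so

$$\int_{S_q}^{S_2}\frac{N_t-u}{u^2}\,du\ge R_1\int_{S_2}^{S_1}\frac{N_t}{N_t-\nu}\,\frac{du}{u^2}. \tag{21}$$

Because $S_q>\nu_2$, the left side is at most

$$\frac{(N_t-\nu_2)\,D(t_2)}{\nu_2S_2}=\frac{R_1D(t_2)}{\chi_2S_2}.$$

On the right side we use $d\ln\chi=[N_t/(N_t-\nu)]\,d\ln\nu$. Since $u=\nu+\chi$, we have $d\ln\nu\le d\ln u\le d\ln\chi$. Hence $[N_t/(N_t-\nu)]\,d\ln u\ge d\ln\chi$ and $u/S_2\le\chi/\chi_2$. The right side of (21) is therefore at least

$$\frac{R_1}{S_2}\int_{\chi_2}^{2\chi_2}\frac{\chi_2\,d\chi}{\chi^2}=\frac{R_1}{2S_2}.$$

Comparison of the two estimates gives $D(t_2)\ge\chi_2/2=n_{cm}/4$. This completes the proof of (12).

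### *3.4. The constants cannot be improved*

The upper constant in (12) is attained for $\beta=0$. For the lower one take $M=0$, $\beta=\alpha$ and constant $w=\epsilon\alpha N_t$ with $\epsilon<1$. Then $\phi(u)=u^2/N_t$ and $a(S)+b(n_t)=\alpha(N_t+n_c)$.

The ratio $\rho=n_c/n_t$ obeys $\dot\rho\le w(1+\rho)-\alpha N_t\rho$, so $\rho\le\bar\rho=\epsilon/(1-\epsilon)$. Identity (15) gives

$$\frac1{S_q}-\frac1S\le\bar\rho\left(\frac1{N_t}+\frac1S-\frac1{n_0}\right).$$

Multiplying by $SS_q\le S^2$ we find $D_m\le\bar\rho\,n_0(1/4+n_0/N_t)$.

On the other hand $n_t\ge n_0\exp(-wt)$, and (3) gives

$$n_c(t)\ge\frac{\epsilon n_0\exp(-wt)}{1+n_0/N_t}\,[1-\exp(-\alpha N_tt)].$$

Choosing $\alpha N_tt=\epsilon^{-1/2}$ we see that $D_m/n_{cm}\to1/4$ when $\epsilon\to0$ and $n_0/N_t\to0$.

### *3.5. Error of the TSL curve*

The function $D$ vanishes at $t=0$ and at infinity. Thus $n_0\delta_q=2\int(\dot D)_+dt\ge2D_m$, which gives the left side of (13).

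For the right side we note that $\phi(n_t)\le\gamma n_t\le\phi(S)$. We can therefore define $m=n_t+\eta$, with $0\le\eta\le n_c$, by $\phi(m)=\gamma n_t$. Like $\gamma n_t$, the quantity $m$ decreases with time. Let $z=m-S_q=D-n_c+\eta$, so that $z(0)=0$. From (3) we have $I_e=w\phi(m)-\gamma\dot n_c$, and hence

$$\dot D=\gamma\dot n_c-Kz,\qquad \dot z=-[(1-\gamma)\dot n_c-\dot\eta]-Kz, \tag{22}$$

where $K=w[\phi(m)-\phi(S_q)]/z\ge0$. By (11),

$$\int(\dot D)_+dt\le\int\gamma(\dot n_c)_+dt+\int[(1-\gamma)\dot n_c-\dot\eta]_+dt . \tag{23}$$

The equation $1/\phi(m)=1/(\gamma n_t)$ can be rearranged as

$$\frac{b(m)}m\left[\frac1{a(m)}-\frac1{a(S)}\right]=\frac\eta{n_tm}\left[1+\frac{\beta N_t}{a(S)}\right].$$

This is equivalent to

$$\eta(M+n_t+\eta)=Bn_t(n_c-\eta),\qquad B=\frac{b(m)}{a(S)+\beta N_t}.$$

The coefficient $B$ is non-decreasing in time, and $0\le B\le1-\gamma$.

Thus $\eta=H(n_c,n_t,B)$, where $H(x,n,B)$ is the non-negative root of $H^2+LH=Bnx$ with $L=M+(1+B)n$. Putting $v=H/L$, we find the partial derivatives

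$$H_x=\frac{Bn}{L+2H}\le B,\qquad H_B=\frac{n(x-H)}{L+2H}\ge0,\qquad H_n=\frac{v(M+vL)}{n(1+2v)} . \tag{24}$$

We have $v^2+v=Bnx/L^2$. For $0\le B\le1$ both $L$ and $B/L^2$ increase with $B$. Hence $v$, and with it $H_n$, is non-decreasing in $x$ and in $B$. Consequently

$$(1-\gamma)\dot n_c-\dot\eta=(1-\gamma-H_x)\dot n_c+H_n|\dot n_t|-H_B\dot B\le(1-\gamma)(\dot n_c)_++H_n(n_{cm},n_t,1)\,|\dot n_t| .$$

The integral of the last term is at most $H(n_{cm},n_0,1)$. This does not exceed $n_{cm}/2$, because $L\ge2n$ at $B=1$. Inequality (23) now gives $\int(\dot D)_+dt\le V+n_{cm}/2$, which proves (13).

### *3.6. TSC curves with several maxima*

The quantity $V$ is also the total fall of $n_c$. Consider one interval of fall, and mark its beginning and end by one and two primes. The argument after (20) used only that $\dot n_c=0$ at the starting time, so $R''\ge R'$. With $h=N_t-n_t$ this gives

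$$n_c'-n_c''\le n_c'\left(\frac{n_t'-n_t''}{n_t'}+\frac{h''-h'}{h''}\right).$$

We have $n_c'\le\min(n_{cm},h')$. For the intervals that begin with $n_t'\ge n_{cm}$, each of the two terms therefore sums to at most

$$\int_0^{n_0}\min(1,n_{cm}/u)\,du=n_{cm}[1+\ln(n_0/n_{cm})].$$

In the remaining intervals $S<2n_{cm}$ and $-\dot n_c\le-\dot S$, so together they contribute at most $2n_{cm}$. Thus

$$V\le2n_{cm}[2+\ln(n_0/n_{cm})]. \tag{25}$$

By (13) and (25), whatever the number of peaks, $\delta_q$ tends to zero if and only if $n_{cm}/n_0$ does.

## 4. Description of the TSL in the QS state

Inequalities (12)–(14) do not contain $\gamma$. A small $q^*$ allows us to drop $\dot n_c$ in (3), but it does not allow us to identify $n_t$ with $S$. We therefore put $\dot n_c=0$ and keep $n_t=S-n_c$. The same device is known in enzyme kinetics as the total quasi-steady-state approximation of Borghans and colleagues [15].

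At $S=u$ the free electron density is then the positive root $X$ of $\beta X^2+CX=wu$, where $C=w+a(u)+b(u)$. This leads to the QS equation

$$I_s=-\dot S_s=J(S_s,t),\qquad J(u,t)=a(u)X=\frac{2wu\,a(u)}{C+\sqrt{C^2+4\beta wu}},\qquad S_s(0)=n_0 . \tag{26}$$

The function $J$ increases with $u$. Indeed, it satisfies

$$wu=J\left[1+\frac{w+b(u)}{a(u)}\right]+\frac{\beta J^2}{a(u)^2},$$

and the coefficients on the right do not increase with $u$.

Consider any equation of the form (26) with $J$ increasing in $u$. The difference $z=S-S_s$ obeys $\dot z=r-Kz$, with $r=J(S,t)-I_e$ and $K\ge0$. By (11),

$$\int|I_e-I_s|\,dt\le2\int|J(S,t)-I_e|\,dt . \tag{27}$$

At $u=S$, equation (3) factorizes as

$$\dot n_c=wS-Cn_c-\beta n_c^2=(X-n_c)[\,w+a(S)+b(n_t)+\beta X\,].$$

The square bracket exceeds $a(S)/\gamma$, so $|J(S,t)-I_e|\le\gamma|\dot n_c|=|q^*|I_e$. Let $\delta_s$ be defined as $\delta_q$ in (10), with $I_s$ in place of $I_q$. Then (7) and (27) give

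$$\boxed{\ \delta_s\le2\langle|q^*|\rangle\le4\gamma_0V/n_0\le4\gamma_0\ } \tag{28}$$

Thus $q^*$ controls the error of (26). For $\gamma_0\ll1$ this equation is accurate at every heating rate. For a TSC curve with one peak, (13) and (28) also give $\delta_s\le8\gamma_0\delta_q$.

A closed formula is available for strong retrapping and weakly filled traps. We take $J=u\,a(u)\,w/(w+\beta N_t)$, which is also increasing in $u$. The solution is

$$S_s=\frac{Mn_0}{(M+n_0)\exp(\alpha M\vartheta)-n_0},\qquad \vartheta=\int_0^t\frac{w\,dt'}{w+\beta N_t}, \tag{29}$$

with the limit $n_0/(1+\alpha n_0\vartheta)$ for $M=0$. This is the mixed-order curve [2] with $w/(\beta N_t)$ replaced by $w/(w+\beta N_t)$.

From (2) we have $(w+\beta N_t)n_c-wS=\dot n_t+\beta n_tn_c$, so

$$|J(S,t)-I_e|\le\frac{a(n_0)|\dot n_t|+\beta SI_e}{\beta N_t}.$$

By (27), the figure of merit of (29) at any heating rate is at most

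$$\frac{n_0}{N_t}+\frac{2\alpha(M+n_0)}{\beta N_t}. \tag{30}$$

## 5. Dependence of the error on the heating rate

### *5.1. Explicit bounds*

Let $T=T_0+\omega t$, and let $\tau_0=1/a(n_0)$ be the initial recombination lifetime. We put $\kappa=\dot w/w=\omega E/kT^2$ and $\lambda=w/\Theta$. Integration of $\dot w=\kappa w$ and of $d(w/\kappa)/dt=w(1+2kT/E)$ gives

$$\kappa\le\lambda\le\kappa\,\frac{1+2kT/E}{1-w(0)/w}, \tag{31}$$

so $\lambda$ is close to $\kappa$ in a usual experiment. Let $\epsilon_1=\lambda\tau_0$ at the TSC maximum. Let $\epsilon_2=\kappa\tau_0$ at the temperature at which the QE solution has emitted 3/4 of its light. We shall show that

$$\frac{\epsilon_2}{7.2+2\epsilon_2}\le\frac{n_{cm}}{n_0}\le\epsilon_1\max\left(1,\ln\frac1{\epsilon_1}\right). \tag{32}$$

For the upper bound we write (3) in the form

$$w=-\frac{\dot n_t}{\gamma n_t}-f\dot n_c,\qquad f=\frac{1-\gamma}{\gamma n_t}.$$

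The function $f$ is non-negative and non-decreasing, so

$$\int_0^{t_1}f\dot n_c\,dt=f(0)n_{cm}+\int_0^{t_1}(n_{cm}-n_c)\dot f\,dt\ge0 .$$

Hence $\gamma\Theta\le\ln(n_0/n_t)$ at $t_1$. At this time we also have $a(S)n_{cm}=\gamma wn_t$. Using $n_t\ln(n_{cm}/n_t)\le n_{cm}$ we obtain

$$a(S)\,n_{cm}\le\lambda n_t\ln\frac{n_0}{n_t}\le\lambda S\max\left(1,\ln\frac{n_0}{n_{cm}}\right).$$

Since $a(S)\ge S/(n_0\tau_0)$, it follows that $n_{cm}/n_0\le\epsilon_1\max[1,\ln(n_0/n_{cm})]$. If $n_{cm}/n_0>\epsilon_1$, the logarithm is smaller than $\ln(1/\epsilon_1)$. Otherwise the bound is immediate. This proves the right side of (32).

For the lower bound let $t'$ and $t''$ be the times at which $S_q=3n_0/4$ and $S_q=n_0/4$. From (4) and $0\le D\le n_{cm}$,

$$\tfrac12n_0-n_{cm}\le S(t')-S(t'')\le n_{cm}(t''-t')/\tau_0 .$$

From (9) and (31),

$$\kappa(t'')(t''-t')\le\int_{t'}^{t''}\lambda\,dt=\ln\frac{F(n_0/4)}{F(3n_0/4)} .$$

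Now $1/\phi(u)=\psi(u)(n_0-u)/u^2$, where

$$\psi(u)=\frac u{n_0-u}+\frac\beta\alpha\,\frac u{M+u}\,\frac{N_t-u}{n_0-u}$$

is increasing. The ratio $F(n_0/4)/F(3n_0/4)$ is therefore not greater than its value for constant $\psi$, which is

$$\frac{3-\ln4}{1/3-\ln(4/3)}<36 .$$

Since $\ln36<3.6$, we have $n_0/2-n_{cm}\le3.6\,n_{cm}/\epsilon_2$. This is the left side of (32).

Up to a logarithmic factor, the QE error is thus fixed by the single quantity $\omega E\tau_0/kT^2$. The trapping coefficient enters (32) only through the two temperatures. Strong retrapping is therefore compatible with QE for all parameters, as the examples in [5,9,10] suggested.

### *5.2. A QS state in which the QE curve is wrong*

We fix a set of parameters with $\beta>0$ and $n_0<N_t$, and multiply both $s$ and $\beta$ by a factor $j\to\infty$. Then $\gamma_0\to0$. By (7) and (28), both $\langle|q^*|\rangle$ and $\delta_s$ tend to zero.

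The QE rate $w\phi(u)$ increases with $j$. The temperature that defines $\epsilon_2$ therefore does not increase, and $\epsilon_2$ does not decrease. By (13) and (32), $\delta_q\ge\epsilon_2/(14.4+4\epsilon_2)$ stays above a fixed positive number.

So the similarity of the QS and QE curves reported in [10] is not a general property. It holds only while $n_{cm}/n_0$ is small. The wider range of heating rates available to the QS state belongs to equation (26) and not to equation (8).

### *5.3. Cases A and B of [10]*

Table 1 applies the bounds to the single TSC peaks whose heights are listed in tables 2 and 3 of [10]. In both cases $n_0=10^{11}$ cm$^{-3}$. In Case A, $\gamma_0=1$, and in Case B, $\gamma_0=0.101$.

**Table 1.** Bounds (12), (13) and (28), rounded outward, for the values of $n_{cm}$ published in [10].

| Case | $\omega$ (K s$^{-1}$) | $n_{cm}/n_0$ | $D_m/n_0$ (%) | $\delta_q$ (%) | $\delta_s$ (%) |
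|---|---|---|---|---|---|
| A | $10^{-2}$ | 0.0200 | 0.5–2.0 | 1.0–6.0 | ≤ 8.0 |
| A | 1 | 0.400 | 10–40 | 20–120 | ≤ 160 |
| B | $10^{-2}$ | 0.00896 | 0.22–0.90 | 0.44–2.7 | ≤ 0.37 |
| B | 1 | 0.283 | 7.0–29 | 14–85 | ≤ 11.5 |

In Case B the QS equation is more accurate than the QE equation at both heating rates. In Case A the traps are initially full, and the bounds show no advantage.

### *5.4. Estimation of the error from two TSL curves*

Heating-rate tests of QE were proposed in [9,10]. Inequality (12) gives such a test with guaranteed accuracy. By (9), $S_q$ is the same function of $\Theta$ at every heating rate, and $\Theta/s$ can be calculated when $E$ is known.

Let $\Delta$ be the largest difference, at equal $\Theta/s$, between the light sums of two runs (1) and (2) that start from the same state. The two QE solutions cancel in this difference, so

$$\tfrac14n_{cm}^{(2)}-n_{cm}^{(1)}\le\Delta\le\max\left(n_{cm}^{(1)},n_{cm}^{(2)}\right). \tag{33}$$

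If run (1) is so slow that $n_{cm}^{(1)}$ is negligible, $\Delta/n_0$ gives $n_{cm}^{(2)}/n_0$ within a factor of four. For a single TSC peak it then also gives $\langle|q_I|\rangle$ within the same factor. The TSL may be measured in arbitrary units.

## 6. Models with many traps and recombination centers

Let $y_j$ be the density of electrons on level $j$, which has density $N_j$. The equations are

$$\dot y_j=\beta_j(N_j-y_j)n_c-w_jy_j,\qquad n_c+\sum_jy_j=\text{const},\qquad n_c(0)=0 . \tag{34}$$

A recombination center is a level with $w_j=0$ and $\beta_j>0$, and at least one center initially contains holes. The coefficients may be any non-negative continuous functions of time, so temperature-dependent cross sections and optical stimulation are included. The QE solution $y_j^q$ has the same initial values and obeys the same rate equations, with $n_c^q$ chosen to keep $\sum_jy_j^q$ constant.

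The differences $d_j=y_j-y_j^q$ satisfy

$$\dot d_j=P_j(n_c-n_c^q)-K_jd_j,\qquad P_j=\beta_j(N_j-y_j),\qquad K_j=w_j+\beta_jn_c^q\ge0 .$$

We eliminate $n_c-n_c^q$ by means of $\sum_jd_j=-n_c$. With $\pi_j=P_j/\sum_iP_i$ this gives

$$\dot d_j=\pi_j\Big(\sum_iK_id_i-\dot n_c\Big)-K_jd_j .$$

This is a compartmental system, and the usual contraction argument for such systems [16] applies. Let $\Pi\le1$ be the sum of the $\pi_j$ over the levels with $d_j<0$. Almost everywhere,

$$\frac d{dt}\sum_j(d_j)_-\le\Pi\,\dot n_c+(\Pi-1)\sum_jK_j(d_j)_-\le(\dot n_c)_+ .$$

Since $\sum_j(d_j)_+=\sum_j(d_j)_--n_c$, we obtain for any group $G$ of levels

$$\Big|\sum_{j\in G}(y_j-y_j^q)\Big|\le\int_0^t(\dot n_c)_+\,dt' . \tag{35}$$

In particular, the QE error of the light sum emitted at any center is at most the total rise of the free electron density. The bound does not depend on the number of levels.

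## 7. Conclusion

In the classical model, the QE approximation reproduces the TSL curve if and only if the maximum density of free electrons is small compared with the initial density of trapped electrons. The largest error of the light sum lies between $n_{cm}/4$ and $n_{cm}$, and both constants are the best possible over non-decreasing temperature programs. For a single TSC peak, the figure of merit of the QE curve is determined within a factor of six by the mean of $|q_I|$, whatever the retrapping.

The QS parameter of [10] controls the error of a different equation, (26), in which the free electrons are kept in the neutrality condition. When the initial recombination probability is small, this equation is accurate at every heating rate. If the traps are also weakly filled, the TSL is given by the closed formula (29).

The bounds concern the light sum and the integral error, and they do not limit the relative error of the intensity in the far tail. The lower bounds were proved for one active trap with constant $\alpha$ and $\beta$. For the general model only the upper bound (35) is established. We do not claim that the constants in (13), (28) and (32) are optimal.
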